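# Exact multifractal exponents of an intermediate map under a change of slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a model in which quantum multifractality is destroyed by a perturbation. It is the random intermediate map with a slope alternating between $\gamma$ and $1-\gamma$. We show that a two-point correlation function of its eigenvectors is a Pfaffian at every finite size. We then obtain its power-law decay for all perturbation strengths and all orders $q$ at which it is finite. The exponents are given by a closed formula, which interpolates between a parabolic spectrum and localization and is not parabolic in between. They are the same at all scales between the lattice spacing and the system size. This establishes for this model the second breakdown scenario of Dubertrand *et al.*, previously supported by numerical data and lowest-order perturbation theory.

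## I. INTRODUCTION

Wave functions at an Anderson transition fluctuate on all scales, and a continuous family of exponents is needed to describe them [1]. This multifractality also occurs in power-law random banded matrices [2] and in pseudointegrable systems such as the intermediate map [3,4]. Dubertrand *et al.* [5,6] proposed that a perturbation can destroy it in two ways. In scenario I the original exponents survive up to a length set by the perturbation. In scenario II no such length appears, and the exponents themselves change continuously.

Their analytical support for scenario II comes from the intermediate map with a slope close to a rational $1/b$. They computed the multifractal dimensions $D_q$ near slopes where the eigenvectors are extended. The calculation is of lowest order, and assumes that the logarithm found at this order exponentiates. Related results include expansions for weak or strong multifractality [2,7], a two-loop field theory for singular kicked rotors [8], and numerical studies of the law $D_q\approx1-q/b$ and of the symmetry of the exponents [4,9]. To our knowledge, the exponents have not been obtained exactly along a whole breakdown path.

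Here we obtain them for the map at slope $1/2$, perturbed by a change of slope whose sign alternates from one kick to the next. No expansion in the perturbation and no scaling hypothesis is used.

Section II introduces the model and the observable, and Sect. III presents the result. In Sect. IV we derive exact expressions at finite size, and in Sect. V their behavior at large distance. We conclude in Sect. VI.

## II. MODEL AND METHODS

### A. Model

A sawtooth kick of slope $\gamma$ acts in the momentum basis as

$$
(C_\gamma)_{jl}=\frac1N\,\frac{1-e^{2i\pi\gamma N}}{1-e^{2i\pi(j-l+\gamma N)/N}},\qquad 0\le j,l<N .
$$

In the random intermediate map [3], each kick is followed by a diagonal matrix of independent uniform phases. We consider

$$
U=D'\,C_{1-\gamma}\,D\,C_\gamma ,\tag{1}
$$

where $D=\mathrm{diag}(e^{i\Phi_j})$ and $D'=\mathrm{diag}(e^{i\Phi'_j})$ are independent. Note that $C_{1-\gamma}=C_\gamma^{-1}$. The integer part of $N\gamma$ only relabels the phases $\Phi_j$, so the relevant parameters are

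$$
a=\{N\gamma\}\in(0,1),\qquad \delta=2a-1 .
$$

For odd $N$ and $\gamma=1/2+\epsilon/N$ with $|\epsilon|<1/2$, one has $\delta=2\epsilon$. At $\delta=0$, $U$ consists of two steps of the map with slope $1/2$. As $|\delta|\to1$ it becomes diagonal. The perturbation has the same scale $1/N$ as in Ref. [6]. The model differs from the one studied there by the alternating sign and by the independent phases at the two steps.

### B. Multifractal exponents

Let $\langle\cdot\rangle$ be the average over phases and normalized eigenvectors. We study the correlation function

$$
K_q(r)=N\big\langle|\psi_0|^{2q}\,|\psi_r|^{2-2q}\big\rangle \tag{2}
$$

as a function of the chord distance $R=(N/\pi)\sin(\pi r/N)$.

The moments $P_q=\sum_j|\psi_j|^{2q}$ are usually written as $N^{1-q-\Delta_q}$, with $\Delta_q=(q-1)(D_q-1)$. Scaling theory then predicts that (2) decays with exponent $\Delta_q+\Delta_{1-q}$ [1], which equals $2\Delta_q$ by the reciprocity relation [10]. As in work on the quantum Hall transition [11], we take the decay of the correlation function as the definition of $\Delta_q$. This gives access to each scale separately, as is needed to distinguish the two scenarios.

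## III. MOVING THE SLOPE AWAY FROM 1/2

### A. Exact exponents

Our main result is the following. *For $0<a<1$, $K_q(r)$ is finite exactly when $-1/2<q<3/2$. In this range,*

$$
K_q(r)=R^{-2\Delta_q+o(1)}\qquad(R\to\infty),\tag{3}
$$

*uniformly in $N$, in $r$, and in $a$ within compact subsets of $(0,1)$, where*

$$
\boxed{\;\Delta_q=\frac{q(1-q)}2+\frac{\tilde q(1+\tilde q)}2,\qquad \tilde q=\frac1\pi\arcsin\big(\delta^2\sin\pi q\big).\;}\tag{4}
$$

The same nontrivial exponent thus holds for all $1\ll R\le N/\pi$, and it varies continuously with the perturbation. This is scenario II, here with a localized end point.

At $\delta=0$, Eq. (4) is the parabola associated with $D_q=1-q/2$. A small perturbation adds the term $(\delta^2/2\pi)\sin\pi q$, so it changes the shape of the spectrum as well as its amplitude. As $|\delta|\to1$ one finds $\Delta_q\to\min(q,1-q)$, the value for a localized state with amplitude tails $1/r$. For $q>1/2$ and $a\to0$,

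$$
\Delta_q=1-q+\frac{4a}{\pi}\Big(\frac32-q\Big)\tan\pi q+O(a^2).
$$

The correction differs from the form $\Gamma(q-1/2)/\Gamma(q-1)$ found for strong multifractality in Refs. [2,7]. A likely reason is that the hopping is now proportional to $(e^{i\Phi_j}-e^{i\Phi_l})/(j-l)$, a dipolar form whose amplitudes flow under renormalization [12].

The result also determines products of moments. One has $\langle P_qP_{1-q}\rangle=\sum_rK_q(r)$, and $2\Delta_q<1$. Since $K_q$ is bounded at bounded $R$ (Sect. V B), Eq. (3) gives

$$
\langle P_qP_{1-q}\rangle=N^{1-2\Delta_q+o(1)} .\tag{5}
$$

In particular, the dimension defined by $\langle P_{1/2}^2\rangle=N^{D_{1/2}+o(1)}$ is

$$
D_{1/2}=1-\frac1{\pi^2}\arccos^2(-\delta^2).\tag{6}
$$

It decreases from $3/4$ to zero, where it behaves as $4\sqrt{2a}/\pi$. This square root cannot be obtained at any finite order in $a$.

### B. Outline of the derivation

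The eigenvalue equation is an interpolation problem for a polynomial. The joint density of its zeros is explicit, and gives $K_q$ as a Pfaffian, Eq. (11). We rewrite this Pfaffian as a ratio of partition functions of a one-dimensional gas with fugacity $\lambda=\sin\pi q$, Eq. (15). The slope enters only through a square wave multiplying the fugacity.

At each order in $\lambda$, the square wave may be replaced by its average. To sum the series we follow the strategy of Yang and Lee [13], and prove that the partition function has no zeros for $|\lambda|<1$.

## IV. EXACT EXPRESSIONS AT FINITE SIZE

### A. Distribution of the eigenvectors

Let $n=N-1$. Up to fixed phases, the components of a vector are the values at integer $p$ of a unique function

$$
\psi(p)=\sum_{\nu=0}^{n}c_\nu\,e^{2i\pi(\nu-n/2)p/N}.
$$

This space of functions is invariant under complex conjugation, and $C_\gamma$ acts on it as the shift $p\to p+N\gamma$, up to a constant phase. With $\chi=C_\gamma^{-1}DC_\gamma\psi$, and after relabeling the $\Phi_j$, the equation $U\psi=e^{i\omega}\psi$ reads

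$$
\chi(j+a)=e^{i\Phi_j}\psi(j+a),\qquad \chi(j)=e^{i(\omega-\Phi'_j)}\psi(j).
$$

There is one condition at each of the $2N$ grid points $j,\ j+a$ (mod $N$).

Fix $\omega$ and drop the condition at $p=r$. The others have the form $\chi(p)=e^{-2i\theta_p}\psi(p)$, with $\theta_p$ independent and uniform modulo $\pi$. They are invariant under $(\psi,\chi)\to(\bar\chi,\bar\psi)$. Their solution space is therefore spanned by solutions with $\chi=\bar\psi$, that is,

$$
\mathrm{Im}\big[e^{-i\theta_p}\psi(p)\big]=0,\qquad p\ne r .\tag{7}
$$

These are $2N-1$ real equations for $2N$ real unknowns. Almost surely the solution is unique up to a factor and vanishes at no grid point. To see this, impose $\psi(p_0)=0$ at one grid point, together with (7) at $2N-2$ other points. The determinant of this square system is analytic in the $\theta_p$. It is nonzero when half of them equal $0$ and half equal $\pi/2$, because the real and imaginary parts of $\psi$ then each have $N$ zeros.

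The solution satisfies $|\chi(r)|=|\psi(r)|$, so it is an eigenvector for exactly one value of $\Phi'_r$. The eigenvalues are almost surely simple, since they are so for $D=1$, and $\partial\omega/\partial\Phi'_r=|\psi_r|^2$. Changing the integration variable from $\Phi'_r$ to $\omega$, as in spectral averaging [14], gives

$$
N\big\langle|\psi_r|^2\,f(\psi)\big\rangle=\mathbb E_r\,f(\psi)
$$

for any nonnegative function $f$ of the ratios of intensities. Here $\mathbb E_r$ is the average over solutions of (7). This identity also shows that eigenvectors almost surely have no vanishing component. Hence

$$
K_q(r)=\mathbb E_r X^q,\qquad X=|\psi(0)/\psi(r)|^2 .\tag{8}
$$

We now map $p\in(r-N,r)$ onto the real line by

$$
x(p)=\frac{\sin(\pi p/N)}{\sin[\pi(r-p)/N]} .
$$

Then $\psi(p)=c\,\sin^n[\pi(r-p)/N]\prod_{k=1}^n(x-z_k)$, and $X=\prod_k|z_k|^2$. Let $x_1<\dots<x_{2n}$ be the images of the grid points other than $0$ and $r$. Since the grid is invariant under translation by $r$, one has $\prod_j|x_j|=1$.

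By (7), the phase at $x_j$ minus the phase at $0$ is $\sum_k\arg(1-x_j/z_k)$ modulo $\pi$. These $2n$ differences are uniform and almost surely determine the zeros. The density of the zeros is therefore proportional to the Jacobian

$$
\big|\det[f_j(z_k),f_j(\bar z_k)]\big|,\qquad f_j(z)=\frac{x_j}{z(z-x_j)} .
$$

This is a Cauchy determinant, and up to a constant it equals

$$
\prod_k\frac{|\mathrm{Im}\,z_k|}{|z_k|^2\prod_j|z_k-x_j|^2}\ \prod_{k<l}|z_k-z_l|^2\,|z_k-\bar z_l|^2 .\tag{9}
$$

The behavior at $z_k=0$ and $z_k=\infty$ shows that (8) is finite exactly for $-1/2<q<3/2$.

Translation invariance gives $K_q(r)=K_{1-q}(N-r)$, and (4) is symmetric under $q\to1-q$. We therefore take $|q|<1/2$ and set $\lambda=\sin\pi q$. The point $q=1/2$ is treated in Sect. V D.

### B. Pfaffian formula

The density (9) is unchanged when any $z_k$ is conjugated, so we may restrict all zeros to the upper half-plane. There the determinant has a constant phase. De Bruijn's formula [15] then expresses its integral against $\prod_k|z_k|^{2q}$ as a constant times the Pfaffian of $\int|z|^{2q}\,\mathrm{Im}(f_i\bar f_j)\,d^2z$. Define

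$$
B_q(x,x')=\frac2{\pi^2}|xx'|^{1-q}\int_{\mathrm{Im}\,z>0}|z|^{2q-2}\,\mathrm{Im}\frac1{(z-x)(\bar z-x')}\,d^2z .\tag{10}
$$

Using $\prod_j|x_j|=1$, and $\mathrm{Pf}\,B_0=1$ as shown below, we get

$$
K_q(r)=\mathrm{Pf}\,[B_q(x_i,x_j)]_{i,j=1}^{2n}.\tag{11}
$$

The function $B_q$ is antisymmetric, invariant under dilations, and odd under $(x,x')\to(-x,-x')$. It is thus determined by $b(w;x')=B_q(w,x')+B_q(-w,x')$, through

$$
B_q(\pm x,x')=\tfrac12\big[b(x;x')\mp b(x';x)\big],\qquad x,x'>0 .\tag{12}
$$

We compute the Mellin transform of $b(w;1)$ for $|q|<\sigma<1-|q|$, where the integrals converge absolutely. Put $\beta=\sigma-q$, $\mu=\sigma+q$ and $z=\varrho e^{i\varphi}$. The integrals over $w$ and $\varrho$ are

$$
\int_0^\infty\frac{2z\,w^\beta\,dw}{z^2-w^2}=\frac{-i\pi(-iz)^\beta}{\cos(\pi\beta/2)},\qquad
\int_0^\infty\frac{\varrho^{\mu-1}\,d\varrho}{\varrho e^{-i\varphi}-1}=-\frac{\pi e^{i\mu(\varphi-\pi)}}{\sin\pi\mu}.
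$$

This leaves

$$
\begin{aligned}
\int_0^\infty w^{\sigma-1}b(w;1)\,dw
&=\frac{2}{\cos(\pi\beta/2)\sin\pi\mu}\int_0^\pi\cos\Big[\sigma(2\varphi-\pi)-\frac{\pi\mu}2\Big]d\varphi\\
&=\frac2\sigma\,\frac{\sin\pi\sigma}{\sin\pi\sigma+\lambda}.
\end{aligned}
$$

The Carleman operator $H$, with kernel $1/[\pi(w+v)]$ on $L^2(0,\infty)$, multiplies Mellin transforms by $1/\sin\pi\sigma$ and has norm one. Hence

$$
b(\,\cdot\,;x')=2\,(1+\lambda H)^{-1}\mathbf 1_{(0,x')} .\tag{13}
$$

In particular $B_0(x,x')=\mathrm{sgn}(x'-x)$, whose Pfaffian on ordered points is one.

### C. Mapping to a one-dimensional gas

Let $\kappa(u,v)=1/[2\pi(u+v)^2]$, and let $\kappa_L$ be its restriction to $[1/L,L]^2$. For a bounded, piecewise continuous function $s$ on the real line, define

$$
\Xi_L[s]=\sum_{m\ge0}\lambda^m\!\!\int\limits_{\substack{u_1<\dots<u_m\\ v_1<\dots<v_m}}\!\!\det[\kappa_L(u_i,v_j)]\prod_{i=1}^m s(-u_i)\,s(v_i)\,du_i\,dv_i .\tag{14}
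$$

By Hadamard's inequality this is an entire function of $\lambda$. All determinants in (14) are nonnegative. Indeed $(u+v)^{-2}=\int_0^\infty t\,e^{-tu}e^{-tv}dt$, so each is an integral of a product of two generalized Vandermonde determinants of the same sign.

We claim that

$$
K_q(r)=\lim_{L\to\infty}\frac{\Xi_L[s_*]}{\Xi_L[1]},\qquad s_*(y)=\prod_{j=1}^{2n}\mathrm{sgn}(x_j-y).\tag{15}
$$

Introduce a Gaussian anticommuting field $\xi$ with contraction $\langle\xi(x)\xi(x')\rangle_0=\mathrm{sgn}(x'-x)$, and set

$$
V=\lambda\iint\kappa_L(u,v)\,\xi(-u)\,\xi(v)\,du\,dv .
$$

The average of an even number of fields is the sign of the permutation which orders their arguments. Expanding the exponential therefore gives

$$
\langle e^V\rangle_0=\Xi_L[1],\qquad \langle\xi(x_1)\cdots\xi(x_{2n})\,e^V\rangle_0=\Xi_L[s_*].
$$

Since $V$ is quadratic, Wick's theorem gives $\Xi_L[s_*]/\Xi_L[1]=\mathrm{Pf}\,[B^L(x_i,x_j)]$ as power series in $\lambda$. Here $B^L(x,x')=\langle\xi(x)\xi(x')e^V\rangle_0/\langle e^V\rangle_0$. Contracting $\xi(x)$ yields

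$$
\begin{aligned}
B^L(x,x')=\mathrm{sgn}(x'-x)+\lambda\iint\kappa_L(u,v)\big[&\mathrm{sgn}(-u-x)\,B^L(v,x')\\
&-\mathrm{sgn}(v-x)\,B^L(-u,x')\big]\,du\,dv .
\end{aligned}
$$

The function $B^L$ is antisymmetric and odd under reflection, so it also obeys (12), with its own even part $b^L$. Adding the equations for $x=w$ and $x=-w$ gives

$$
(1+\lambda H_L)\,b^L(\,\cdot\,;x')=2\cdot\mathbf 1_{(0,x')},\qquad H_L(w,v)=2\int_w^\infty\kappa_L(u,v)\,du .
$$

The kernel $H_L$ is nonnegative and increases to that of $H$. For $m\ge1$, the Cauchy-Schwarz inequality gives $H^m\mathbf 1_{(0,x')}(w)\le\pi^{-1}\sqrt{x'/w}$. The Neumann series for $b^L$ thus converges for $|\lambda|<1$, with

$$
|b^L(w;x')|\le2+C_\lambda\sqrt{x'/w}.\tag{16}
$$

It tends term by term to (13). This proves (15), with locally uniform convergence in the disk $|\lambda|<1$.

Call the limit $\mathcal K(\lambda)$. By analytic continuation, $\mathcal K(\lambda)=\mathbb E_rX^q$ throughout the disk, with $q=\pi^{-1}\arcsin\lambda$.

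The same equations give

$$
\partial_\lambda\ln\Xi_L[1]=\iint\kappa_L(u,v)\,b^L(u;v)\,du\,dv=\mathrm{tr}\big[(1+\lambda H_L)^{-1}H_L\big].
$$

This is analytic in the disk, so $\Xi_L[1]$ has no zero there. In logarithmic variables, $H$ is a convolution with Fourier transform $1/\cosh\pi k$. Therefore each Taylor coefficient of $\ln\Xi_L[1]/(2\ln L)$ converges to that of

$$
g(\lambda)=\sum_{m\ge1}g_m\lambda^m=\int_{-\infty}^{\infty}\frac{dk}{2\pi}\ln\Big(1+\frac{\lambda}{\cosh\pi k}\Big).
$$

From $g'(\lambda)=\arccos\lambda/(\pi^2\sqrt{1-\lambda^2})$ we obtain

$$
g(\sin\pi q)=\frac{q(1-q)}2,\qquad|q|<\frac12 .\tag{17}
$$

This function is known from the determinant asymptotics of the Hilbert matrix [16].

## V. BEHAVIOR AT LARGE DISTANCE

### A. Absence of zeros

A polynomial is called stable if it does not vanish when all its variables have positive imaginary part. We use two published results.

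(i) If all minors of a square matrix $A$ are nonnegative, then $\sum_{|I|=|J|}\det A_{IJ}\prod_{i\in I}\zeta_i\prod_{j\notin J}\zeta'_j$ is stable (Purbhoo [17]).

(ii) Let $Q$ be a real homogeneous polynomial with $Q(e)\ne0$, such that $t\mapsto Q(y+te)$ has only real zeros for every real $y$. The points $y$ for which all these zeros are negative form an open convex cone $\Gamma$. Moreover, $Q(y+iy')\ne0$ for $y\in\Gamma$ and every real $y'$ (Gårding [18]).

Discretize $[1/L,L]$ with points $u_i$ and cell lengths $h_i$, and set $A_{ij}=h_ih_j\,\kappa(u_i,u_j)$. The substitution $\zeta'_j\to-1/\zeta'_j$ preserves the upper half-plane. Hence (i) shows that

$$
F=\sum_{|I|=|J|}(-1)^{|I|}\det A_{IJ}\prod_{i\in I}\zeta_i\prod_{j\in J}\zeta'_j
$$

is stable. For $\zeta_i=\sqrt{-\lambda}\,s(-u_i)$ and $\zeta'_j=\sqrt{-\lambda}\,s(u_j)$, it tends to $\Xi_L[s]$ as the mesh vanishes, locally uniformly in $\lambda$.

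Fix $\rho<1$, and denote all the variables by $\zeta_1,\dots,\zeta_M$. Since $\Xi_L[1]$ has no zero in the unit disk, a fine enough mesh ensures

$$
F(t,\dots,t)\ne0\qquad\text{for }-\rho\le t\le\rho .\tag{18}
$$

We now show that $F$ has no zero with all $|\zeta_i|<\rho$. As in Ref. [19], the tool is homogenization. Since $F$ is affine in each variable,

$$
Q(w,w_0)=\prod_{i=1}^M(w_i+w_0)\;F\Big(\rho\frac{w_1-w_0}{w_1+w_0},\dots,\rho\frac{w_M-w_0}{w_M+w_0}\Big)
$$

is a homogeneous polynomial. Take $e=(1,\dots,1,0)$. For real $w$, real $w_0\ne0$ and nonreal $t$, the arguments of $F$ in $Q((w,w_0)+te)$ all lie in the same open half-plane, upper or lower. As $F$ is real and stable, it does not vanish there. For $w_0=0$ one has $Q=F(\rho,\dots,\rho)\prod_iw_i$. Thus (ii) applies.

The cone $\Gamma$ contains $(w,0)$ whenever all $w_i>0$. By (18) it also contains $(0,\dots,0,1)$, and hence the sum $(w,1)$. Therefore $Q(w,1)\ne0$ when all $\mathrm{Re}\,w_i>0$, which corresponds to the polydisk $|\zeta_i|<\rho$.

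We let the mesh vanish, then $\rho\to1$, and use Hurwitz's theorem. This shows that $\Xi_L[s]\ne0$ for $|\lambda|<1$ and $|s|\le1$. A second use of Hurwitz's theorem, with $\mathcal K(0)=1$, shows that $\mathcal K$ has no zero in the unit disk.

### B. Growth bound

We first locate the jumps of $s_*$. For grid points $p\neq0$ one has $|\sin(\pi p/N)|\ge2\min(a,1-a)/N$. Combining this with

$$
|\sin[\pi(r-p)/N]|\le\frac{\pi R}N+|\sin(\pi p/N)|,
$$

and with the same bounds for $p\to r-p$, gives

$$
(cR)^{-1}\le|x_j|\le cR,\tag{19}
$$

where $c$ depends only on $\min(a,1-a)$. The numbers of positive and of negative $x_j$ are both odd. So $s_*=-1$ for $|y|<(cR)^{-1}$, and $s_*=1$ for $|y|>cR$.

Now let $\lambda=-t^2$ with $0<t<\rho$. Stability implies $\mathrm{Im}\,\partial_i\ln F\le0$ when all variables are in the upper half-plane. On the real cube $[-t,t]^M$, the function $\partial_i\ln F$ is real and analytic, so it is nonincreasing in every variable. Since $F$ is even, it follows that on this cube

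$$
|\partial_i\ln F|\le-\partial_i\ln F(t,\dots,t).
$$

Let $s$ and $s'$ take values in $[-1,1]$ and differ only on a finite union of intervals $E$. Passing to the continuum, we get

$$
\begin{aligned}
\Big|\ln\frac{\Xi_L[s]}{\Xi_L[s']}\Big|
&\le2|\lambda|\iint\kappa_L(u,v)\,|B^L(-u,v)|\,\big[\mathbf 1_E(-u)+\mathbf 1_E(v)\big]\,du\,dv\\
&\le C'_\lambda\int_E\frac{dy}{|y|},
\end{aligned}
$$

where the last step uses (12) and (16).

Take $s=s_*$, and take $s'$ equal to $-1$ on $(-1,1)$ and to $1$ elsewhere. Then $\Xi_L[s']/\Xi_L[1]\to B_q(-1,1)$, which does not depend on $N$ or $r$. By (19), $K_q\le CR^{C}$ for $-1/2<q\le0$, with $C$ depending only on $q$ and $\min(a,1-a)$.

For $0\le q\le1$, Hölder's inequality gives $K_q\le1$. Finally $|\mathbb E_rX^q|\le K_{\mathrm{Re}\,q}$, and $\ln K_q$ is convex in $q$. Hence, for $R\geq2$,

$$
\mathrm{Re}\,\ln\mathcal K(\lambda)\le C\ln R\tag{20}
$$

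uniformly on compact subsets of the disk.

### C. Cluster expansion

Set $u=e^t$ and $v=e^{t'}$ in (14). The kernel becomes $1/\{8\pi\cosh^2[(t-t')/2]\}$, which is translation invariant and decays exponentially.

Give a finite set $S$ of points $t_i,t'_j$ the weight $W(S)$, equal to the absolute value of the determinant if both kinds are equally numerous, and to zero otherwise. The coefficient of $\lambda^m$ in $\ln\Xi_L[s]$ is the integral of $\prod_is(-e^{t_i})s(e^{t'_i})$ against the Ursell function

$$
\mathcal U_m=\frac1{m!^2}\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{S\in\Pi}W(S).
$$

The sum runs over partitions $\Pi$ of the $2m$ points.

Suppose that a gap of length $\ell$ splits the points into two groups. Every $W(S)$ then factorizes over the two groups up to $O(e^{-\ell})$. Since $\mathcal U_m$ vanishes when factorization is exact,

$$
|\mathcal U_m|\le C_me^{-\ell},\tag{21}
$$

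where $\ell$ is the largest gap. So $\mathcal U_m$ is integrable when one point is fixed, and comparison with the case $s=1$ shows that this integral is $g_m$. Equation (15) now gives

$$
[\lambda^m]\ln\mathcal K=\int_{\mathbb R^{2m}}\mathcal U_m\Big[\prod_{i=1}^ms_*(-e^{t_i})\,s_*(e^{t'_i})-1\Big].\tag{22}
$$

The bracket vanishes if all points lie above $\ln cR$, or if all lie below $-\ln cR$. By (21), the region $|t_1|>\ln R-T$ therefore contributes $O(T+1)$, uniformly in $R$.

In the remaining region, $s_*$ oscillates rapidly. For $x(p)>0$ it equals $-1$ when $p\in(j,j+a)$ and $1$ when $p\in(j+a,j+1)$, so its mean in $p$ is $-\delta$. For $x(p)<0$ the signs are reversed, because $0$ is not one of the $x_j$, and the mean is $\delta$. With $t=\ln|x|$,

$$
\frac{dt}{dp}=\frac{x+x^{-1}+2\cos(\pi r/N)}R .
$$

On each half-line this is monotonic for $t>0$ and for $t<0$, and bounded in modulus by $4e^{|t|}/R$. Integration by parts then gives

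$$
\int_{t_-}^{t_+}\big[s_*(\pm e^t)\pm\delta\big]\,dt=O\big(e^{\max(|t_-|,|t_+|)}/R\big).
$$

Thus, in a window centered at $t$, the functions $s_*(\pm e^t)$ converge weakly to $\mp\delta$ as $\ln R-|t|\to\infty$. Their product over distinct variables converges weakly to $(-\delta^2)^m$.

Restricted to a unit interval of $t_1$, $\mathcal U_m$ is an integrable test function. Each such interval in $|t_1|<\ln R-T$ therefore contributes $[(-\delta^2)^m-1]g_m$ to (22), with an error that vanishes uniformly as $T\to\infty$. Letting first $R$ and then $T$ tend to infinity, we obtain

$$
\frac{[\lambda^m]\ln\mathcal K}{\ln R}-2\big[(-\delta^2)^m-1\big]g_m\longrightarrow0 .\tag{23}
$$

### D. Summation of the series

By Sect. V A, the functions $\ln\mathcal K(\lambda)/\ln R$ are analytic in the unit disk, and they vanish at the origin. By (20) and the Borel-Carathéodory inequality, they are uniformly bounded on compact subsets.

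Consider any sequence of parameters with $R\to\infty$ and $a$ converging in $(0,1)$. Every subsequential limit of these functions has the Taylor coefficients (23). Therefore

$$
\frac{\ln\mathcal K(\lambda)}{\ln R}\longrightarrow2\big[g(-\delta^2\lambda)-g(\lambda)\big]
$$

throughout the disk. By (17), $g(\lambda)=q(1-q)/2$ and $g(-\delta^2\lambda)=-\tilde q(1+\tilde q)/2$.

This proves Eqs. (3) and (4) for $|q|<1/2$, with the stated uniformity. The symmetry $q\to1-q$ extends them to $1/2<q<3/2$. Convexity of $\ln K_q$ and continuity of (4) give the remaining point $q=1/2$.

## VI. CONCLUSION

We have followed exactly the breakdown of multifractality in an intermediate map with alternating slope, from the unperturbed point to localization. The perturbation creates no characteristic length. It changes the exponents at all scales according to Eq. (4), which holds on the whole range of $q$ where the correlation function is finite. For this model, scenario II of Refs. [5,6] is therefore proved at arbitrary perturbation strength. The solution also shows a feature absent from the lowest-order theory of Ref. [6]: the spectrum ceases to be parabolic for any nonzero perturbation.

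Our results concern the correlation function (2), the products of moments (5) and the dimension (6). For $q\ne1/2$, reading (4) as the exponent of a single moment $\langle P_q\rangle$ relies on the usual scaling and reciprocity relations, which we have not proved. A change of slope of constant sign, denominators $b>2$, and scenario I lie outside the present solution. Equations (4) and (6) contain no adjustable parameter, and can serve as a benchmark for the numerical and experimental methods used in those cases.
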